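\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\newcommand{\m}{\mathfrak m}

\newtheorem{thm}{Theorem}
\newtheorem{pb}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On the postulation of an arbitrary finite scheme\\
in general position in $\PP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
In his work on plane curves with prescribed singularities, Shustin bounded the
initial degree and the regularity of a generically embedded finite subscheme of
$\PP^2$ in terms of its length. We find the optimal bounds in every $\PP^n$, in
characteristic zero, and show that all the values they allow occur. No
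hypothesis is made on the scheme. We also prove that the regularity is at most
twice the initial degree, whatever the dimension.

\section{Introduction}

How far from maximal rank can a finite subscheme $Z\subset\PP^n$ be, once it has
been put in general position? Let us call \emph{copy} of $Z$ any subscheme of
$\PP^n$ which is isomorphic to $Z$ as an abstract scheme. A general copy imposes
a well defined number $H_Z(d)$ of conditions on the forms of degree $d$. If $Z$
has length $\ell$, the expected value is $\min(\ell,\binom{n+d}{n})$. The degrees
in which this expectation fails are those with $\alpha\leq d<\tau$, where
\[
\alpha=\alpha(Z)=\min\Big\{d:\ H_Z(d)<\binom{n+d}{n}\Big\},\qquad
\tau=\tau(Z)=\min\{d:\ H_Z(d)=\ell\}.
\]
Thus $\alpha$ is the initial degree and $\tau+1$ is the regularity of the ideal
of a general copy.

Precise answers are known for particular schemes. Curvilinear schemes have
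maximal rank \cite{CM}. So do unions of fat points of bounded multiplicities, in
large degree \cite{AH}. For a large fixed number of fat points with the same
multiplicity, the asymptotic behaviour of $\alpha$ and $\tau$ is given by the
recent solution of Nagata's conjecture and of its higher dimensional analogue
(see \cite{OpenAI,Ito26}). Tevelev has treated in the same way the schemes
defined by sufficiently eccentric monomial valuations of the plane \cite{Tev}.

Singularity theory, however, produces schemes whose local structure is
arbitrary, and for which little more than the length is under control
\cite{GLS98,GLS}. One is led to the following question.

\begin{pb}\label{pb}
Given $n$ and $\ell$, find the best bounds for $\alpha(Z)$ and $\tau(Z)$ which
hold for all the subschemes $Z\subset\PP^n$ of length $\ell$.
\end{pb}

Up to normalisation, $\alpha$ and $\tau$ are the analytic orders of $Z$ studied
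for $n=2$ by Shustin \cite{Sh} (see also \cite{GLS}). His estimates give
$\alpha\geq c\sqrt\ell$ for an absolute constant $c>0$, and
$\tau\leq\frac{4}{\sqrt3}\sqrt\ell+O(1)$. They use the intersection theory of
curves on a surface, and as we shall see the constant $4/\sqrt3$ is not optimal.

We solve problem \ref{pb} for all $n$ and $\ell$. Throughout, $n\geq2$,
$\ell\geq1$, and the base field $k$ is algebraically closed of characteristic
zero. Put
\[
N(d)=\binom{n+\lfloor d/2\rfloor}{n}+\binom{n+\lfloor (d-1)/2\rfloor}{n},
\qquad
M(d)=\sum_{i=1}^{d}\binom{n+2i-2}{n-1}.
\]

\begin{thm}\label{thm:values}
\begin{enumerate}
\item There is a subscheme $Z\subset\PP^n$ of length $\ell$ with $\tau(Z)=d$ if
and only if
\[ N(d)\leq\ell\leq\binom{n+d}{n}. \]
\item There is a subscheme $Z\subset\PP^n$ of length $\ell$ with $\alpha(Z)=d$ if
and only if
\[ \binom{n+d-1}{n}\leq\ell\leq M(d). \]
\item There is a finite subscheme $Z\subset\PP^n$ with $\alpha(Z)=a\geq1$ and
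$\tau(Z)=d$ if and only if
\[ a-1\leq d\leq 2a-1. \]
\end{enumerate}
\end{thm}

The number $N(d)$ is the length of two fat points whose multiplicities add up to
$d+1$ and differ by at most one. The line joining them prevents these points from
imposing independent conditions in degree $d-1$. By the first statement, no
shorter scheme has an obstruction of any kind in this degree.

In the plane, the bounds read $\lfloor(\tau+2)^2/4\rfloor\leq\ell\leq
\alpha(\alpha+1)$, so that the right constant in Shustin's estimate for $\tau$ is
$2$. In general, $\alpha$ and $\tau$ stay asymptotically within a factor less
than two of their expected value.

\begin{cor}\label{cor:asymptotic}
Let $\rho=(n!\,\ell)^{1/n}$ and $\kappa=2^{1-1/n}$. Every $Z\subset\PP^n$ of
length $\ell$ satisfies
\[ \frac{\rho}{\kappa}-\frac n2\ \leq\ \alpha(Z)\ \leq\ \tau(Z)+1\ \leq\ \kappa\rho . \]
On neither side can $\kappa$ be replaced with a smaller constant.
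\end{cor}

Theorem \ref{thm:values} comes from sharp inequalities which hold degree by
degree. Let $h_Z(j)=H_Z(j)-H_Z(j-1)$, with $H_Z(-1)=0$.

\begin{thm}\label{thm:growth}
For every nonempty finite subscheme $Z\subset\PP^n$,
\begin{align}
h_Z(j)&\geq\binom{n-1+\min(j,\tau-j)}{n-1}
 &&\text{for } 0\leq j\leq\tau, \label{eq:lower}\\
h_Z(j)&\leq\binom{n-1+j}{n-1}-\binom{n-1+2(j-\alpha)}{n-1}
 &&\text{for } \alpha\leq j\leq2\alpha. \label{eq:upper}
\end{align}
For each value of $\tau$ (resp.\ of $\alpha$), there is a scheme for which all
the inequalities \eqref{eq:lower} (resp.\ \eqref{eq:upper}) are equalities.
\end{thm}

The bounds carry over to any linear system.

\begin{cor}\label{cor:systems}
Let $X$ be an irreducible complex variety of dimension $n$, $p\in X$ a smooth
point and $V$ a finite dimensional space of sections of a line bundle on $X$. Let
$Z\subset\PP^n$ have length $\ell$.
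\begin{enumerate}
\item If $V$ generates the $d$-jets at $p$ and $\ell<N(d+1)$, some subscheme of
$X$ isomorphic to $Z$ imposes $\ell$ independent conditions on $V$.
\item If the nonzero elements of $V$ have multiplicity at most $d$ at $p$ and
$\ell>M(d)$, there is a subscheme of $X$ isomorphic to $Z$ on which no nonzero
element of $V$ vanishes.
\end{enumerate}
\end{cor}

The proof compares $Z$ with the monomial schemes which are limits of copies of
$Z$, in the tradition of \cite{Hi}. Linear changes of coordinates lead to the
Borel-fixed ideals of Galligo \cite{Ga}, and these carry no information beyond
Macaulay's theorem. We use quadratic changes of coordinates as well, through a
specialisation of monomial schemes due to Evain \cite{Ev}. Since $Z$ is
arbitrary, we cannot prescribe a sequence of specialisations. We choose instead
an extremal limit. It still has the Hilbert function of a general copy, and it is
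fixed by all the quadratic specialisations, which is a strong constraint.

\begin{rem}
We do not compute $H_Z$ between $\alpha$ and $\tau$ for a given $Z$. For fat
points in the plane, this is the subject of the
Segre--Harbourne--Gimigliano--Hirschowitz conjecture. What theorem
\ref{thm:values} gives for general fat points, of any multiplicities and in any
dimension, is that if they lie on a hypersurface of degree $a$, they impose
independent conditions in degree $2a-1$.
\end{rem}

\begin{rem}
The hypothesis on the characteristic is necessary. In characteristic $p$, let $q$
be a power of $p$ and let $Z$ be defined by $(x_1^q,\dots,x_n^q)$. Its copies in
$\AA^n$ are its translates, so $\ell=q^n$, $\alpha=q$ and $\tau=n(q-1)$. For
$n\geq3$ and $q$ large, the three inequalities $N(\tau)\leq\ell$,
$\ell\leq M(\alpha)$ and $\tau\leq2\alpha-1$ all fail.
\end{rem}

\section{Copies of a scheme and their limits}

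In this section, we attach to $Z$ a closed subset of the Hilbert scheme and we
read the function $H_Z$ on its monomial points.

\subsubsection*{General copies}

Let $R=k[x_1,\dots,x_n]$, let $\m=(x_1,\dots,x_n)$ and let $R_{\leq d}$ be the
space of polynomials of degree at most $d$. If $I\subset R$ is an ideal of finite
colength, we denote by $H_I(d)$ the rank of $R_{\leq d}\to R/I$. This is the
Hilbert function of the corresponding subscheme of $\AA^n\subset\PP^n$.

Let $A$ be the algebra of functions on $Z$. Every copy of $Z$ is projectively
equivalent to a copy in $\AA^n$. The embeddings of $Z$ in $\AA^n$ correspond to
the $n$-tuples which generate $A$, and these form a nonempty open subset of the
vector space $A^n$. The rank of the evaluation map $R_{\leq d}\to A$ is lower
semi-continuous on this irreducible set, and it equals $\ell$ for
$d\geq\ell-1$. Hence all these ranks are maximal on a common dense open subset.
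The corresponding copies are the \emph{general} ones, and $H_Z$ is their Hilbert
function.

Let $C(Z)$ be the closure, in the Hilbert scheme of $\ell$ points of $\AA^n$, of
the set of ideals $I$ with $R/I\simeq A$. Two facts follow from the definition:
\begin{itemize}
\item every automorphism of the $k$-algebra $R$ maps $C(Z)$ to itself;
\item $H_I\leq H_Z$ for every $I\in C(Z)$, by semi-continuity.
\end{itemize}

\subsubsection*{Monomial limits}

We write $e_1,\dots,e_n$ for the standard basis of $\ZZ^n$ and $|a|$ for the sum
of the coordinates of $a$. A finite set $E\subset\NN^n$ is a \emph{staircase} if
the monomials $x^a$, $a\notin E$, span an ideal $I^E$. In that case
\[ H_{I^E}(d)=\#\{a\in E:\ |a|\leq d\}. \]
We say that $E$ is a \emph{limit} of $Z$ if $I^E\in C(Z)$.

\begin{prop}\label{prop:minimal}
The scheme $Z$ has at least one limit. If $E$ minimises $\sum_{a\in E}|a|$ among
the limits of $Z$, then $H_{I^E}=H_Z$.
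\end{prop}

\begin{proof}
Let $I$ be the ideal of a general copy and let $I^F$ be its initial ideal for a
monomial order which refines the degree. Then $H_{I^F}=H_I=H_Z$. Moreover $I^F$
is the flat limit of the images of $I$ under a one-parameter group of diagonal
automorphisms \cite[\S15.8]{Eis}, so $F$ is a limit of $Z$. For any limit $E$,
\[
\sum_{a\in E}|a|=\sum_{d\geq0}\big(\ell-H_{I^E}(d)\big)
\geq\sum_{d\geq0}\big(\ell-H_Z(d)\big)=\sum_{a\in F}|a| ,
\]
and the inequality holds term by term. If $E$ is a minimiser, it is therefore an
equality term by term.
\end{proof}

\section{Stable staircases}

This section shows that the minimiser of proposition \ref{prop:minimal} can be
chosen with strong combinatorial properties.

Call a vector $\Delta\in\ZZ^n$ \emph{admissible} if $\Delta=e_i-u$, where
$u\in\NN^n$ is nonzero and $u_i=0$. The lines of direction $\Delta$ cut $\NN^n$
into finite \emph{chains}
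\[ b,\ b+\Delta,\ \dots,\ b+s\Delta, \]
where $b_i=0$ and $s$ is the largest integer such that $b-su\in\NN^n$. For a
finite set $E\subset\NN^n$, we define $\Delta(E)$ chain by chain: if $E$ has $c$
elements in a chain, then $\Delta(E)$ consists of the last $c$ elements of this
chain.

The next statement is the specialisation of \cite[\S3]{Ev}. We include the
argument, because we need to know that it is realised by automorphisms of $R$.

\begin{prop}[Evain]\label{prop:evain}
If $E$ is a limit of $Z$ and $\Delta$ is admissible, then $\Delta(E)$ is a
staircase and a limit of $Z$.
\end{prop}

\begin{proof}
Let $\sigma$ be the automorphism of $R[t,t^{-1}]$ over $k[t,t^{-1}]$ which sends
$x_i$ to $tx_i+x^u$ and fixes the other variables. Consider one chain and put
$m_j=x^{b+j\Delta}$ for $0\leq j\leq s$. We have
\[ \sigma(m_j)=\sum_{p=0}^{j}\binom jp t^p m_p. \]
Let $m_{j_1},\dots,m_{j_r}$ be the monomials of the chain which lie in $I^E$. The
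square matrix $\big(\binom{j_q}{p}\big)_{1\leq q\leq r,\ 0\leq p<r}$ has
determinant
\[ \prod_{q<q'}(j_{q'}-j_q)\Big/\prod_{p<r}p!\ \neq 0 . \]
Thus the $k[t,t^{-1}]$-module spanned by the $\sigma(m_{j_q})$ has a basis of the
form
\[
g_p=m_p+\sum_{p'=r}^{s}c_{pp'}\,t^{p'-p}\,m_{p'},\qquad 0\leq p<r,\quad c_{pp'}\in k .
\]

Let $J\subset R[t]$ be the $k[t]$-module spanned by the elements $g_p$ of all the
chains. The quotient $R[t]/J$ is free over $k[t]$, with basis the monomials
$x^a$, $a\in\Delta(E)$. In particular it has no $t$-torsion, so that
\[ J=\sigma\big(I^E[t,t^{-1}]\big)\cap R[t] \]
and $J$ is an ideal. It defines a morphism from $\AA^1$ to the Hilbert scheme.
For $t\neq0$ the corresponding ideal is the image of $I^E$ under an automorphism
of $R$, hence it lies in $C(Z)$. So does the ideal at $t=0$, and this ideal is
spanned by the monomials $x^a$ with $a\notin\Delta(E)$.
\end{proof}

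\begin{defi}
A staircase $E$ is \emph{stable} if the conditions $a\in E$ and
$a+\Delta\in\NN^n$ imply $a+\Delta\in E$, for each of the following vectors:
\begin{itemize}
\item[(L)] $\Delta=e_j-e_i$, with $i<j$;
\item[(Q)] $\Delta=e_i-e_j-e_{j'}$, with $j\neq i$ and $j'\neq i$ (the case
$j=j'$ is allowed).
\end{itemize}
\end{defi}

In terms of monomials, one remains in $E$ when a factor $x_i$ is replaced with a
later variable $x_j$, and when a factor $x_jx_{j'}$ is replaced with a variable
$x_i$ which does not divide that factor.

\begin{prop}\label{prop:stable}
There is a stable staircase $E$ such that, for all $j$,
\[ h_Z(j)=\#\{a\in E:\ |a|=j\}. \]
\end{prop}

\begin{proof}
Order $\ZZ^2$ lexicographically and consider the linear map
\[ w:\ZZ^n\to\ZZ^2,\qquad w(a)=\Big(|a|,\ \sum_{i}(n-i)a_i\Big). \]
There are finitely many staircases with $\ell$ elements, so we can choose a limit
$E$ of $Z$ for which $\sum_{a\in E}w(a)$ is minimal. By proposition
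\ref{prop:minimal}, $H_{I^E}=H_Z$.

A vector $\Delta$ of type (L) or (Q) is admissible and satisfies $w(\Delta)<0$.
By the definition of $\Delta(E)$,
\[ \sum_{a\in\Delta(E)}a=\sum_{a\in E}a+c\,\Delta \]
for an integer $c\geq0$, which vanishes only if $\Delta(E)=E$. Since $\Delta(E)$
is a limit of $Z$ by proposition \ref{prop:evain}, the choice of $E$ forces
$c=0$. Thus $E$ meets every chain in a final segment, which is the required
property.
\end{proof}

\subsection{Two extremal staircases}

A single monomial inside or outside a stable staircase controls a large part of
it. To make this precise, put
\begin{align*}
S_d&=\{(b,c)\in\NN^{n-1}\times\NN:\ 2|b|+c\leq d\},\\
T_d&=\{(c,b)\in\NN\times\NN^{n-1}:\ 2c+|b|<2d\}.
\end{align*}

\begin{lm}\label{lm:key}
Let $E$ be a stable staircase.
\begin{enumerate}
\item If some $a$ with $|a|=d$ belongs to $E$, then $S_d\subset E$.
\item If some $a\in\NN^n$ with $|a|=d$ does not belong to $E$, then
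$E\subset T_d$.
\end{enumerate}
\end{lm}

\begin{proof}
In the first case, moves of type (L) lead from $a$ to $de_n$, so $de_n\in E$. Let
$(b,c)\in S_d$. Starting from $de_n$, apply $b_i$ times the move $e_i-2e_n$, for
each $i<n$. We stay in $\NN^n$ and reach $(b,d-2|b|)$, which therefore lies in
$E$. Since $c\leq d-2|b|$ and $E$ is a staircase, $(b,c)\in E$.

In the second case, moves of type (L) lead from $de_1$ to $a$, so $de_1\notin E$.
Suppose that $(c,b)\in E$ and $2c+|b|\geq2d$. As long as $|b|\geq2$, a move
$e_1-e_j-e_{j'}$ with $j,j'\geq2$ can be applied; it increases $c$ by one and
decreases $|b|$ by two. We end at an element of $E$ whose first coordinate is
$c+\lfloor|b|/2\rfloor\geq d$. Then $de_1\in E$, a contradiction.
\end{proof}

\begin{lm}\label{lm:count}
We have $\#S_d=N(d)$ and $\#T_d=M(d)$. The number of elements of degree $j$ is
\begin{align*}
&\binom{n-1+\min(j,d-j)}{n-1} &&\text{in $S_d$, for } 0\leq j\leq d,\\
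&\binom{n-1+j}{n-1}-\binom{n-1+2(j-d)}{n-1} &&\text{in $T_d$, for } d\leq j\leq 2d.
\end{align*}
Moreover,
\[ N(d)\geq\frac{(d+1)^n}{2^{n-1}n!},\qquad M(d)\leq\frac{(2d+n)^n}{2\,n!}, \]
and in both inequalities the ratio of the two sides tends to $1$ as $d\to\infty$.
\end{lm}

\begin{proof}
Writing $c=2c'$ or $c=2c'+1$ splits $S_d$ into the two sets
$|b|+c'\leq\lfloor d/2\rfloor$ and $|b|+c'\leq\lfloor(d-1)/2\rfloor$, whence
$\#S_d=N(d)$. The elements of $T_d$ with $c=d-i$ are given by $|b|\leq2i-1$,
whence $\#T_d=M(d)$.

An element of degree $j$ is determined by $b$, subject to $|b|\leq j$. It lies in
$S_d$ if and only if $|b|\leq d-j$. It lies outside $T_d$ if and only if
$|b|\leq2(j-d)$. This gives the two counts.

Finally, the unit cubes $a+[0,1)^n$ with $a\in S_d$ cover the real simplex
$2|b|+c<d+1$. Those with $a\in T_d$ are contained in the real simplex
$2c+|b|\leq2d+n$. Comparing volumes gives the inequalities, and the formulas for
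$N$ and $M$ show that the leading terms agree.
\end{proof}

\section{Proofs of the main statements}

\subsection{The inequalities of theorems \ref{thm:values} and \ref{thm:growth}}

Let $E$ be the staircase given by proposition \ref{prop:stable}. It has $\ell$
elements. By the definitions of $\tau$ and $\alpha$, it contains an element of
degree $\tau$ and it misses an element of degree $\alpha$. Lemma \ref{lm:key}
yields
\[ S_\tau\subset E\subset T_\alpha . \]
Counting the elements of degree $j$ with lemma \ref{lm:count}, we obtain
\eqref{eq:lower} and \eqref{eq:upper}. Counting all the elements, we obtain
$N(\tau)\leq\ell\leq M(\alpha)$. The elements of $T_\alpha$ have degree at most
$2\alpha-1$, so $\tau\leq2\alpha-1$.

The other inequalities of theorem \ref{thm:values} are formal. Indeed,
\[
\binom{n+\alpha-1}{n}=H_Z(\alpha-1)\leq\ell=H_Z(\tau)\leq\binom{n+\tau}{n},
\]
and this implies $\alpha-1\leq\tau$. \qed

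\subsection{The examples}

We now construct schemes which realise all the values allowed by theorem
\ref{thm:values}. A copy of a fat point of multiplicity $m$ is again a fat point
of multiplicity $m$: its ideal contains the $m$-th power of a maximal ideal and
has the same colength.

\subsubsection*{Prescribed $\alpha$ and $\tau$}

Let $m_0\geq m_1\geq0$ with $m_0\geq1$, and let $W(m_0,m_1)$ be the union of two
fat points with these multiplicities. Its copies are all projectively equivalent,
and we may place the two points at the first two coordinate points of $\PP^n$. A
monomial of degree $d$ in $X_0,\dots,X_n$ is outside the ideal of the point of
multiplicity $m_i$ if and only if its exponent in $X_i$ exceeds $d-m_i$.

For $d=m_0+m_1-1$ these two sets of monomials are disjoint, and their cardinals
are the lengths of the two fat points. The conditions are therefore independent
in this degree. They are dependent in lower degree, since a line meets
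$W(m_0,m_1)$ in length $m_0+m_1$. The form $X_2^{m_0}$ vanishes on $W(m_0,m_1)$,
and no nonzero form of lower degree does. Hence
\[ \alpha(W(m_0,m_1))=m_0,\qquad \tau(W(m_0,m_1))=m_0+m_1-1 . \]
Taking $m_0=a$ and $m_1=d+1-a$ proves the third statement of theorem
\ref{thm:values}.

\subsubsection*{Prescribed $\ell$ and $\tau$}

The scheme $W=W(\lfloor d/2\rfloor+1,\lfloor(d-1)/2\rfloor+1)$ has length $N(d)$
and $\tau(W)=d$. The right hand sides of \eqref{eq:lower} add up to $N(d)$, so
all these inequalities are equalities for $W$.

If $N(d)\leq\ell\leq\binom{n+d}{n}$, let $Z$ be the union of $W$ and of
$\ell-N(d)$ general simple points. Each of these points imposes a new condition
in degree $d$, so $\tau(Z)\leq d$. Every copy of $Z$ contains a copy of $W$, so
$\tau(Z)\geq d$. This proves the first statement of theorem \ref{thm:values}.

\subsubsection*{Prescribed $\ell$ and $\alpha$}

Let $\mathfrak q=(x_1)+\m^2$. This ideal has colength $n$, and
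$\mathfrak q^d=I^{T_d}$ has colength $M(d)$. If
$\binom{n+d-1}{n}\leq\ell\leq M(d)$, a composition series of
$\m^d/\mathfrak q^d$ provides an ideal $I$ of colength $\ell$ with
\[ \mathfrak q^d\subset I\subset\m^d . \]
Let $A=R/I$ and $Z=\operatorname{Spec}A$. Every copy of $Z$ contains a fat point
of multiplicity $d$, so $\alpha(Z)\geq d$.

Conversely, let $y_1,\dots,y_n\in A$ define an embedding of $Z$ in $\AA^n$. The
$n+1$ elements $1,y_1,\dots,y_n$ are linearly dependent modulo $\mathfrak qA$.
Thus there is a nonzero $\lambda\in R_{\leq1}$ with $\lambda(y)\in\mathfrak qA$,
and $\lambda^d$ vanishes on the corresponding copy. Hence $\alpha(Z)=d$, which
proves the second statement of theorem \ref{thm:values}. For $\ell=M(d)$, the
inclusion $E\subset T_d$ is an equality, and so are all the inequalities
\eqref{eq:upper}. The proofs of theorems \ref{thm:values} and \ref{thm:growth}
are complete. \qed

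\subsection{Proof of corollaries \ref{cor:asymptotic} and \ref{cor:systems}}

By theorem \ref{thm:values} and lemma \ref{lm:count},
\[ \frac{(\tau+1)^n}{2^{n-1}}\leq n!\,\ell\leq\frac{(2\alpha+n)^n}{2}. \]
Together with $\alpha\leq\tau+1$, this gives the inequalities of corollary
\ref{cor:asymptotic}. The examples of lengths $N(d)$ and $M(d)$, with
$d\to\infty$, show that $\kappa$ is optimal on both sides.

For corollary \ref{cor:systems} we use the standard degeneration of a linear
system to its initial terms (compare \cite{Ito13}). Choose analytic coordinates
centred at $p$ and a local frame of the line bundle. Let $f_1,\dots,f_s$ be a
basis of $V$ adapted to the filtration by the multiplicity at $p$. Let $\mu_i$ be
the multiplicity of $f_i$ and $g_i$ its initial form. The $g_i$ are a basis of
the space $V_0\subset R$ spanned by the initial forms of the elements of $V$. The
hypothesis says that $V_0\supset R_{\leq d}$ in the first case, and that
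$V_0\subset R_{\leq d}$ in the second case.

Let $Z'\subset\CC^n$ be a general copy of $Z$. The functions $N$ and $M$ are
increasing, so theorem \ref{thm:values} gives $\tau(Z)\leq d$ in the first case
and $\alpha(Z)>d$ in the second case. The restriction of $V_0$ to $Z'$ is
accordingly surjective or injective.

As $t\to0$, the functions $t^{-\mu_i}f_i(tx)$ converge to $g_i(x)$, together with
their derivatives, uniformly near the support of $Z'$. For small $t\neq0$, the
image $tZ'$ of $Z'$ under the homothety of ratio $t$ lies in the coordinate
chart, and the rank of $V$ on $tZ'$ is at least the rank of $V_0$ on $Z'$. The
subscheme $tZ'\subset X$ has the required property. \qed

\begin{thebibliography}{99}

\bibitem{AH} J. Alexander and A. Hirschowitz, An asymptotic vanishing theorem for
generic unions of multiple points, \emph{Invent. Math.} 140 (2000), 303--325.

\bibitem{CM} C. Ciliberto and R. Miranda, Interpolation on curvilinear schemes,
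\emph{J. Algebra} 203 (1998), 677--678.

\bibitem{Eis} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic
geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{Ev} L. Evain, On the postulation of $s^d$ fat points in $\PP^d$,
\emph{J. Algebra} 285 (2005), 516--530.

\bibitem{Ga} A. Galligo, \`A propos du th\'eor\`eme de pr\'eparation de
Weierstrass, in \emph{Fonctions de plusieurs variables complexes}, Lecture Notes
in Mathematics 409, Springer, 1974, 543--579.

\bibitem{GLS98} G.-M. Greuel, C. Lossen and E. Shustin, Plane curves of minimal
degree with prescribed singularities, \emph{Invent. Math.} 133 (1998), 539--580.

\bibitem{GLS} G.-M. Greuel, C. Lossen and E. Shustin, \emph{Singular algebraic
curves}, Springer Monographs in Mathematics, Springer, 2018.

\bibitem{Hi} A. Hirschowitz, La m\'ethode d'Horace pour l'interpolation \`a
plusieurs variables, \emph{Manuscripta Math.} 50 (1985), 337--388.

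\bibitem{Ito13} A. Ito, Okounkov bodies and Seshadri constants, \emph{Adv. Math.}
241 (2013), 246--262.

\bibitem{Ito26} A. Ito, Nagata's conjecture and multipoint Seshadri constants via
Newton--Okounkov bodies, arXiv:2612.12634, 2026.

\bibitem{OpenAI} OpenAI, Maximal Seshadri constants on arbitrary polarized
surfaces, and Maximal multipoint Seshadri constants in higher dimensions,
preprints, 2026, \texttt{github.com/openai/math}.

\bibitem{Sh} E. Shustin, Analytic order of singular and critical points,
\emph{Trans. Amer. Math. Soc.} 356 (2004), 953--985.

\bibitem{Tev} J. Tevelev, On OpenAI's proof of the Nagata conjecture,
arXiv:2610.30050, 2026.

\end{thebibliography}

\end{document}
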